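\documentclass[oneside,english]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\cav}{\operatorname{cav}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Root's barrier for conditional variance, obstacle problems and the VIX}
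\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Root's solution of the Skorokhod embedding problem minimizes realized variance in convex order, and its barrier is the free boundary of an obstacle problem. We prove the corresponding theorem for the conditional expectation of variance, that is, for the squared VIX. Given any family of marginals, from two dates to a full surface, one martingale minimizes all convex functions of the squared VIX at once. This yields the sharp upper bound for VIX futures and sharp lower bounds for VIX puts, with explicit hedges. For two dates, the optimal models are characterized by a Root barrier, and the possible joint laws of the index and its VIX by a two-parameter family of inequalities. For a regular surface the bounds remain sharp among continuous martingales, and local volatility maximizes the VIX future only if its VIX is constant.
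\end{abstract}
\maketitle

\section{Introduction}

Let $\T\subset[0,T]$ be a set of dates that contains $0$ and $T$. Let $(\mu_t)_{t\in\T}$ be probability measures on the line that increase in convex order, and write $\mu=\mu_0$, $\nu=\mu_T$. For a strictly convex function $\ell$ and a convex function $\Phi$ we study the problem
\begin{equation}\tag{VIX}\label{eq:vix}
\left\{\begin{array}{l}
\text{minimize }\E[\Phi(V)],\quad\text{where }V=\E[\ell(S_T)\,|\,\F_0]-\ell(S_0),\\[2pt]
\text{over all martingales }(S_t,\F_t)_{t\in\T}\text{ with }S_t\sim\mu_t\text{ for every }t\in\T.
\end{array}\right.
\end{equation}
If $\ell(x)=x^2$, then $V$ is the conditional variance of $S_T$. In particular $V=\E[\tau|\F_0]$ when $\tau$ is a Skorokhod embedding of $\nu$ into a Brownian motion started in $\mu$. If $\ell(x)=-\frac2T\log x$ and $T$ is thirty days, then $\sqrt V$ is the VIX of the index $S$ at time $0$, which one should think of as a future date. The marginals encode the prices of calls on $S$. The choices $\Phi(y)=-\sqrt y$ and $\Phi(y)=(k-\sqrt y)^+$ correspond to VIX futures and VIX puts.

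With $\tau$ in place of $\E[\tau|\F_0]$ the problem has a classical answer. Root \cite{Root} embedded $\nu$ by the hitting time of a barrier in time-space, Loynes \cite{Loynes} proved that this barrier is essentially unique, and Rost \cite{Rost76} showed that its hitting time minimizes $\E[\Phi(\tau)]$ for all convex $\Phi$ simultaneously. After Hobson \cite{Hobson} had linked embeddings to model-independent pricing, Dupire \cite{Dupire}, Carr--Lee \cite{CarrLee} and Cox--Wang \cite{CoxWang} used Root's solution to bound options on realized variance. Gassiat--Oberhauser--dos Reis \cite{GOR} derived its existence and minimality from a comparison principle: every embedding gives a supersolution of an obstacle problem, and Root's embedding gives the solution. Later work treats several marginals \cite{COT}, general Markov processes \cite{GOZ}, the link to optimal transport \cite{BCH}, and the computation and regularity of the barrier \cite{GMO,BB}.

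All of this concerns realized variance. The volatility derivatives that are most actively traded on exchanges are written on its conditional expectation. Conditioning makes a variable smaller in convex order, so Root's lower bound does not apply to them. For two dates, De Marco--Henry-Labord\`ere \cite{DMHL} and Guyon--Menegaux--Nutz \cite{GMN} formulated the bounds on VIX derivatives as constrained martingale transport problems and established duality; see \cite{BJMP} for stability and \cite{Guyon} for the joint calibration to index and VIX smiles. It is shown in \cite{GMN} that Jensen's bound $\E\sqrt V\le\sqrt{\E V}$ is sharp precisely when two measures on the plane are in convex order. For a full surface it had often been asserted that local volatility maximizes the VIX future, until Acciaio--Guyon \cite{AG} gave a counterexample. To our knowledge, for general marginals the sharp bounds were known only as values of infinite-dimensional programs, one for each payoff, and no extremal model had been identified.

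We show that \eqref{eq:vix} has a solution of the same kind as Root's. For every family of marginals there is a function $v$ and a martingale with $V=v(S_0)$ which is optimal for \emph{all} convex $\Phi$ (Theorem \ref{thm:min}). The law of $v(S_0)$ is given by a formula. For two dates, $\ell(x)=x^2$ and $K\ge0$ it reads
\begin{equation}\label{eq:intro}
\min\E[(V-K)^+]=\sup\sum_j\Big(\int\big((x-\alpha_j)(\beta_j-x)-K\big)^+\mu(dx)-\int\big((x-\alpha_j)(\beta_j-x)\big)^+\nu(dx)\Big),
\end{equation}
where the supremum runs over finite families of disjoint intervals $(\alpha_j,\beta_j)$. Each family is a static hedge. The optimal embeddings are exactly those that respect a Root barrier in which the time coordinate is replaced by $V$ (Theorem \ref{thm:barrier}). We also determine all joint laws of $(S_0,V)$ that are compatible with the marginals (Theorem \ref{thm:joint}). For two dates, the planar convex order of \cite{GMN} thereby reduces to one inequality for each affine function. Finally, for a regular surface, continuous martingales approximate every compatible joint law, and local volatility is never optimal unless its VIX is constant (Theorem \ref{thm:cont}). The failure found in \cite{AG} is therefore the rule, and $v$ gives the correct bound.

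Two questions are left open. The opposite bounds, such as the lower bound for the future, have no common optimizer (Proposition \ref{prop:norost}), and we obtain no formula for them. For a continuum of dates we do not decide when a continuous martingale attains the bound that it approximates.

The proofs combine two known ideas. The first is the shadow of a measure, which goes back to Rost \cite{Rost71} and was developed by Beiglb\"ock--Juillet \cite{BJ16,BJ21} and, for several dates, in \cite{NST,BHJ}. Lemma \ref{lem:chain} below is in essence the construction of shadow couplings and shadow martingales in these works, and barrier representations of shadow couplings appear in \cite{BJ21}. The second comes from combinatorial optimization. A polytope on which the greedy algorithm is optimal is the base polytope of a polymatroid \cite{Edmonds}, and it contains a least element for the convex order \cite{Fujishige,DuttaRay}. Our starting observation is that shadows provide such a greedy algorithm for the set of attainable $V$. A simultaneous optimizer for conditional \emph{means}, without martingale constraint, was found in \cite{GRSST}. Our hedges for two dates are sums of portfolios of the kind called functionally generated in \cite{GMN}.

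\subsection*{Structure of the article.}
Section \ref{sec:super} fixes the assumptions, views every model as a supersolution of a family of elliptic obstacle problems, and characterizes the joint laws of $(S_0,V)$. In Section \ref{sec:root} we construct the optimal model, identify its barrier, and treat continuous paths and the reversed problem. Section \ref{sec:num} gives an exact algorithm when $\nu$ has finite support. Section \ref{sec:lemmas} contains two lemmas whose proofs are independent of the rest.

\section{Calibrated models as supersolutions}\label{sec:super}

\subsection{Notation and assumptions}

For a finite measure $\gamma$ with a first moment let $u_\gamma(x)=-\int|x-y|\,\gamma(dy)$ be its potential function. We write $\gamma\le\theta$ if $\theta-\gamma$ is a nonnegative measure. We write $\gamma\preceq\theta$ for the convex order, which means that $\gamma$ and $\theta$ have the same mass and first moment and $u_\theta\le u_\gamma$. By Strassen's theorem \cite{Strassen}, $\gamma\preceq\theta$ holds if and only if a martingale kernel maps $\gamma$ to $\theta$. For an event $A$, $\Law(Y;A)$ is the measure $\PP(Y\in\cdot\,,A)$.

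The following assumption is in force throughout.

\begin{assumption}\label{as:main}
$J\subset\R$ is an open interval and $\ell:J\to\R$ is strictly convex. The set $\T\subset[0,T]$ contains $0$ and $T>0$. The $\mu_t$, $t\in\T$, are probability measures on $J$ with first moments, $\mu_s\preceq\mu_t$ for $s\le t$, and $\int|\ell|\,d\nu<\infty$.
\end{assumption}

By Jensen's inequality $\ell$ is then integrable under every $\mu_t$. If $\gamma$ and $\theta$ are measures on $J$ that integrate $\ell$ and have the same mass and first moment, then
\begin{equation}\label{eq:parts}
\int\ell\,d(\theta-\gamma)=\frac12\int_J(u_\gamma-u_\theta)\,d\ell'',
\end{equation}
where the measure $\ell''$ charges every open subinterval of $J$. In particular, $\gamma\preceq\theta$ and $\int\ell\,d\gamma=\int\ell\,d\theta$ imply $\gamma=\theta$.

\begin{defn}
A \emph{model} is a martingale $(S_t,\F_t)_{t\in\T}$, on any probability space, with $S_t\sim\mu_t$ for all $t\in\T$. We associate with it the variable $V$ of \eqref{eq:vix}.
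\end{defn}

We impose no regularity on the paths or the filtration, and $\F_0$ may contain more information than $S_0$. In every model
\[
V\ge0\qquad\text{and}\qquad\E[V]=\bar v:=\int\ell\,d(\nu-\mu).
\]
A \emph{grid} is a finite set $D=\{0=t_0<\dots<t_n=T\}\subset\T$.

\begin{defn}
A \emph{hedge} consists of a grid and functions $\varphi_0\ge\varphi_1\ge\dots\ge\varphi_n=\ell$ on $J$ such that each $\varphi_{i-1}$ is the maximum of $\varphi_i$ and finitely many affine functions. Its \emph{profile} and its \emph{cost} are
\[
G=\varphi_0-\ell,\qquad c=\sum_{i=1}^n\int(\varphi_{i-1}-\varphi_i)\,d\mu_{t_i}.
\]
Let $\Q=\{a-\ell:a\text{ affine}\}$. We call $q_1,\dots,q_k\in\Q$ \emph{disjoint} if the open intervals $\{q_j>0\}$ are pairwise disjoint. In that case $G=\sum_jq_j^+$ is the profile of a hedge on the grid $\{0,T\}$, with cost $\sum_j\int q_j^+d\nu$.
\end{defn}

The payoff $\Pi=\sum_i(\varphi_{i-1}-\varphi_i)(S_{t_i})$ is nonnegative and has expectation $c$ in every model. Since $\varphi_{i-1}$ is convex, we can replace $\varphi_{i-1}(S_{t_i})$ by $\varphi_{i-1}(S_{t_{i-1}})$ under $\E[\,\cdot\,|\F_0]$ without increasing the result. The sum then telescopes, and $\E[\Pi|\F_0]\ge G(S_0)-V$. Hence
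\begin{equation}\label{eq:hedge}
\E\big[(G(S_0)-V)^+\big]\le c\qquad\text{for every model and every hedge.}
\end{equation}

\begin{rem}
Behind \eqref{eq:hedge} is the pathwise inequality
\[
\Pi+1_{\{G(S_0)>V\}}\Big(\ell(S_T)-\ell(S_0)-V-\sum_i\varphi_{i-1}'(S_{t_{i-1}})(S_{t_i}-S_{t_{i-1}})\Big)\ge(G(S_0)-V)^+,
\]
with $\varphi'_{i-1}$ a right derivative. The bracket is the gain from buying the contract $\ell(S_T)-\ell(S_0)$ at time $0$ for its price $V$ and trading in $S$. So a violation of \eqref{eq:hedge} is an arbitrage in the sense of \cite{GMN}.
\end{rem}

\subsection{Recall on shadows}

Let $s<t$ be dates in $\T$ and let $\gamma\le\gamma'\le\mu_s$. We use three published facts.
\begin{itemize}
\item[(S1)] Among the measures $\theta$ with $\gamma\preceq\theta\le\mu_t$ there is a least one for $\preceq$. It is called the shadow of $\gamma$ in $\mu_t$, and we denote it by $\sh_t(\gamma)$ \cite[Lemma 4.6]{BJ16}.
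\item[(S2)] $\sh_t(\gamma)\le\sh_t(\gamma')$ and $\gamma'-\gamma\preceq\sh_t(\gamma')-\sh_t(\gamma)$ \cite[Theorem 4.8]{BJ16}.
\item[(S3)] $u_{\sh_t(\gamma)}=u_{\mu_t}-\cav(u_{\mu_t}-u_\gamma)$, where $\cav$ is the least concave majorant \cite{BHN}.
\end{itemize}
A concave majorant is affine on each interval where it lies strictly above the function. So (S3) shows that $w=u_\gamma-u_{\sh_t(\gamma)}$ solves the obstacle problem
\begin{equation}\label{eq:obs}
\min\big(w,\ \mu_t-\gamma-\tfrac12w''\big)=0.
\end{equation}
By this we mean that $w\ge0$ and that the measure $\mu_t-\gamma-\frac12w''=\mu_t-\sh_t(\gamma)$ is nonnegative and does not charge $\{w>0\}$. If $A\in\F_s$ in some model and $\gamma=\Law(S_s;A)$, then $u_\gamma-u_{\Law(S_t;A)}$ is a supersolution of \eqref{eq:obs}, and (S1) acts as the comparison principle.

For $\gamma\le\mu$ and a grid $D$ define the iterated shadows $\theta_0=\gamma$, $\theta_i=\sh_{t_i}(\theta_{i-1})$, and put
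\[
f_D(\gamma)=\int\ell\,d(\theta_n-\gamma),\qquad f(\gamma)=\sup_Df_D(\gamma).
\]
Suppose that $(\tilde\theta_t)_{t\in\T}$ increases in convex order, with $\tilde\theta_0=\gamma$ and $\tilde\theta_t\le\mu_t$. Then (S1) and induction give $\theta_i\preceq\tilde\theta_{t_i}$. Therefore
\begin{equation}\label{eq:compflow}
f(\gamma)\le\int\ell\,d(\tilde\theta_T-\gamma).
\end{equation}
With $\tilde\theta_t=\Law(S_t;A)$ this becomes
\begin{equation}\label{eq:comp}
\E[V;A]\ge f\big(\Law(S_0;A)\big)\qquad\text{for every model and every }A\in\F_0.
\end{equation}

\subsection{The joint law of the index and its VIX}

It is convenient to fix the information at time $0$. Let $E$ be a Polish space with a probability measure $m$, and let $\xi:E\to J$ be continuous with law $\mu$. Consider the models in which $\F_0$ is generated by a variable $Z\sim m$ and $S_0=\xi(Z)$. In such a model $V$ is a function of $Z$, and we let $\V\subset L^1(m)$ be the set of these functions. For a grid $D$, the set $\V_D$ is defined in the same way with $D$ in place of $\T$. By Lemma \ref{lem:compact}, these sets are convex and weakly compact, and $\V=\bigcap_D\V_D$. For a Borel set $A\subset E$ let $\gamma_A$ be the image of $m|_A$ under $\xi$.

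The next lemma says that \eqref{eq:comp} can be made an equality along any chain of events. It shows in particular that $\V$ is not empty.

\begin{lem}\label{lem:chain}
Let $\mathcal C$ be a family of Borel subsets of $E$ that is totally ordered by inclusion. Then there is $V\in\V$ with $\int_AV\,dm=f(\gamma_A)$ for all $A\in\mathcal C$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Finitely many sets and dates. Let $\emptyset=A_0\subset A_1\subset\dots\subset A_k=E$, let $D$ be a grid, and let $\theta^j_i$ be the iterated shadows of $\gamma_{A_j}$. Note that $\theta_i^0=0$ and $\theta^k_i=\mu_{t_i}$. By (S2) and induction on $i$, the measures $\theta^j_i-\theta^{j-1}_i$ are nonnegative and increase in convex order with $i$. Choose martingale kernels between them, and let $S$ follow the kernels with index $j$ on the event $\{Z\in A_j\setminus A_{j-1}\}$. Then $\Law(S_{t_i};Z\in A_j)=\theta_i^j$. This gives $V\in\V_D$ with
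\[
\int_{A_j}V\,dm=f_D(\gamma_{A_j})\le f(\gamma_{A_j})\qquad\text{for all }j.
\]

\textbf{Step 2.} The general case. For a grid $D$ and a finite subfamily $\mathcal C'\subset\mathcal C$ consider
\[
\Big\{V\in\V_D:\int_AV\,dm\le f(\gamma_A)\text{ for all }A\in\mathcal C'\Big\}.
\]
These sets are weakly compact, nonempty by Step 1, and decrease as $D$ and $\mathcal C'$ grow. A common point lies in $\V$, and by \eqref{eq:comp} its inequalities are equalities.
\end{proof}

\begin{lem}\label{lem:dual}
For $\gamma\le\mu$ and $\epsilon>0$ there is a hedge with $f(\gamma)\le\int G\,d\gamma-c+\epsilon$. If $\T=\{0,T\}$, it can be chosen with $G=\sum_jq_j^+$ for disjoint $q_j\in\Q$.
\end{lem}

\begin{proof}
Choose a grid with $f(\gamma)\le f_D(\gamma)+\epsilon/2$, and let $\theta_i$ be the iterated shadows. We start from $\varphi_n=\ell$ and work backwards. By \eqref{eq:obs}, $\theta_i=\mu_{t_i}$ on $\{u_{\theta_i}<u_{\theta_{i-1}}\}$. So Lemma \ref{lem:chords}(ii), applied to $\varphi_i$, gives a function $\varphi_{i-1}$ of the required form with
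\[
\int\varphi_i\,d\theta_i\le\int\varphi_{i-1}\,d\theta_{i-1}-\int(\varphi_{i-1}-\varphi_i)\,d\mu_{t_i}+\frac\epsilon{2n}.
\]
Summing over $i$ gives $\int\ell\,d\theta_n\le\int\varphi_0\,d\gamma-c+\epsilon/2$. The last claim is the case $n=1$ of the construction.
\end{proof}

We can now show that \eqref{eq:hedge} is the only restriction on $V$ apart from its mean.

\begin{thm}\label{thm:joint}
Let $m$ be a probability measure on $J\times[0,\infty)$ with first marginal $\mu$. The following are equivalent:
\begin{enumerate}
\item $m$ is the law of $(S_0,V)$ in some model;
\item $\int y\,m(dx,dy)=\bar v$, and $\int(G(x)-y)^+m(dx,dy)\le c$ for every hedge.
\end{enumerate}
If $\T=\{0,T\}$, the inequalities in \textup{(ii)} may be replaced by
\begin{equation}\label{eq:twopar}
\int(q(x)-y)^+\,m(dx,dy)\le\int q^+\,d\nu\qquad\text{for all }q\in\Q.
\end{equation}
\end{thm}

\begin{proof}
That \textbf{(i) implies (ii)} is \eqref{eq:hedge}, and \eqref{eq:twopar} is the special case $G=q^+$.

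To see that \textbf{(ii) implies (i)}, take $E=J\times[0,\infty)$ and $\xi(x,y)=x$. We have to show that the function $U(x,y)=y$ belongs to $\V$. Let $A\subset E$ be a Borel set. Lemma \ref{lem:dual} and (ii) give, for each $\epsilon>0$, a hedge with
\[
f(\gamma_A)-\epsilon\le\int_AG(\xi)\,dm-c\le\int_AU\,dm+\int(G(\xi)-U)^+dm-c\le\int_AU\,dm.
\]
For two dates we have $(G(x)-y)^+=\sum_j(q_j(x)-y)^+$, because $y\ge0$ and the $q_j$ are disjoint. So only \eqref{eq:twopar} is needed in that case. In either case $\int_AU\,dm\ge f(\gamma_A)$ for all $A$.

Suppose that $U\notin\V$. Since $\V$ is convex and closed, there is a bounded Borel function $h$ with $\int hU\,dm<\int hV\,dm$ for all $V\in\V$. All these functions have integral $\bar v$, so we may assume $h\ge0$. Let $V$ be given by Lemma \ref{lem:chain} for the sets $\{h>s\}$, $s\ge0$. Then
\[
\int hV\,dm=\int_0^\infty f(\gamma_{\{h>s\}})\,ds\le\int_0^\infty\int_{\{h>s\}}U\,dm\,ds=\int hU\,dm,
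\]
which is a contradiction.
\end{proof}

\begin{rem}
For two dates, (i) says that the law of $(S_0,\ell(S_0)+V)$ is dominated, in the convex order of the plane, by the law of $(S_T,\ell(S_T))$. Condition \eqref{eq:twopar} tests this order only against positive parts of affine functions. Such tests are not enough for general measures on the plane. They are enough here because the larger measure lives on a convex curve.
\end{rem}

Markets quote options on the index and on the VIX separately, so they prescribe only the marginals of $m$. The consistency of these quotes can be expressed by ordinary transport problems.

\begin{cor}[Joint calibration]
Let $\T=\{0,T\}$ and let $\eta$ be a law on $[0,\infty)$ with mean $\bar v$. There is a model with $V\sim\eta$ if and only if, for all $k\ge1$, $q_1,\dots,q_k\in\Q$ and $\lambda_1,\dots,\lambda_k\ge0$,
\[
\min_m\int\sum_j\lambda_j(q_j(x)-y)^+\,m(dx,dy)\le\sum_j\lambda_j\int q_j^+\,d\nu,
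\]
where $m$ ranges over the couplings of $\mu$ and $\eta$.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq:twopar}. The couplings form a weakly compact convex set. On this set the left side of \eqref{eq:twopar} is affine and continuous, since its integrand is dominated by the $\mu$-integrable function $q^+$. By separation in $\R^k$, the hypothesis shows that any $k$ of the inequalities \eqref{eq:twopar} hold for some coupling. By compactness one coupling satisfies all of them.
\end{proof}

\section{Root's solution}\label{sec:root}

\subsection{Root's solution as a minimizer}

Lemma \ref{lem:chain} lets us serve the initial states in any order of priority. The optimal model is the one in which this order agrees with the order of the resulting values of $V$.

\begin{thm}\label{thm:min}
There is a Borel function $v:J\to[0,\infty)$ with the following properties.
\begin{enumerate}
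\item There is a model with $V=v(S_0)$, and every model satisfies
\[
\E[\Phi(V)]\ge\int\Phi(v)\,d\mu\qquad\text{for all convex }\Phi:[0,\infty)\to\R.
\]
\item If equality holds, with a finite value, for one strictly convex $\Phi$, then $V=v(S_0)$ almost surely. In particular $v$ is unique up to $\mu$-null sets.
\item For every $K\ge0$,
\begin{equation}\label{eq:tight}
\int_{\{v>K\}}v\,d\mu=f\big(\mu|_{\{v>K\}}\big)
\end{equation}
and
\begin{equation}\label{eq:formula}
C(K):=\int(v-K)^+d\mu=\sup_{\text{hedges}}\Big(\int(G-K)^+d\mu-c\Big).
\end{equation}
If $\T=\{0,T\}$, then
\begin{equation}\label{eq:formula2}
C(K)=\sup\Big\{\sum_{j=1}^k\Big(\int(q_j-K)^+d\mu-\int q_j^+d\nu\Big):k\ge0,\ q_1,\dots,q_k\in\Q\text{ disjoint}\Big\}.
\end{equation}
\item If a hedge attains the supremum in \eqref{eq:formula} up to $\epsilon\ge0$, then
\[
\int_{\{G>K\}\triangle\{v>K\}}|v-K|\,d\mu\le\epsilon.
\]
\end{enumerate}
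\end{thm}

\begin{proof}
Take $E=J$, $m=\mu$ and $\xi(x)=x$.

\textbf{Step 1.} Construction of $v$. The functional $V\mapsto\int e^{-V}d\mu$ is convex and norm continuous on $\V$, hence weakly lower semicontinuous. Let $v$ be a minimizer. Differentiating along the segment from $v$ to any $V\in\V$ gives $-\int e^{-v}(V-v)\,d\mu\ge0$. Now
\[
-e^{-v}=-1+\int_0^\infty1_{\{v>K\}}e^{-K}dK
\]
and $\int(V-v)\,d\mu=0$. Therefore
\begin{equation}\label{eq:foc}
\int_0^\infty e^{-K}\int_{\{v>K\}}(V-v)\,d\mu\,dK\ge0.
\end{equation}
Let $V$ be given by Lemma \ref{lem:chain} for the sets $\{v>K\}$, $K\ge0$. The inner integral in \eqref{eq:foc} then equals $f(\mu|_{\{v>K\}})-\int_{\{v>K\}}v\,d\mu$, which is nonpositive by \eqref{eq:comp}. So it vanishes for almost every $K$. It is right-continuous in $K$, so it vanishes for every $K\ge0$. This proves \eqref{eq:tight}.

\textbf{Step 2.} Minimality and uniqueness. Take any model and apply \eqref{eq:comp} to the event $\{v(S_0)>K\}$. By \eqref{eq:tight},
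\begin{equation}\label{eq:min}
\E[(V-K)^+]\ge\E[V-K;\,v(S_0)>K]\ge f\big(\mu|_{\{v>K\}}\big)-K\mu(v>K)=C(K).
\end{equation}
Both $V$ and $v(S_0)$ are nonnegative with mean $\bar v$. Hence $\Law(v(S_0))\preceq\Law(V)$, which gives (i).

Under the hypothesis of (ii), Strassen's theorem and the strict form of Jensen's inequality show that these two laws coincide. Then \eqref{eq:min} consists of equalities. The first of them says that almost surely $V\ge K$ on $\{v(S_0)>K\}$ and $V\le K$ on $\{v(S_0)\le K\}$. Letting $K$ run through the nonnegative rationals gives $V=v(S_0)$.

\textbf{Step 3.} The formulas. For any hedge put
\[
\Delta=(v-K)^++(G-v)^+-(G-K)^+.
\]
This function is nonnegative, and it equals $|v-K|$ on $\{G>K\}\triangle\{v>K\}$. By \eqref{eq:hedge} in the model with $V=v(S_0)$,
\[
0\le\int\Delta\,d\mu\le C(K)-\Big(\int(G-K)^+d\mu-c\Big).
\]
This proves (iv) and the inequality ``$\ge$'' in \eqref{eq:formula}. Conversely, \eqref{eq:tight} and Lemma \ref{lem:dual} give, for every $\epsilon>0$, a hedge with
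\[
C(K)\le\int_{\{v>K\}}(G-K)\,d\mu-c+\epsilon\le\int(G-K)^+d\mu-c+\epsilon.
\]
For two dates this hedge has $G=\sum_jq_j^+$ with disjoint $q_j$. Then $(G-K)^+=\sum_j(q_j-K)^+$, and \eqref{eq:formula2} follows.
\end{proof}

For $J=\R$ and $\ell(x)=x^2$, formula \eqref{eq:formula2} is \eqref{eq:intro}. Part (iv) shows that the maximization which gives the law of $v$ also recovers the function $v$ itself, one level set at a time.

\begin{cor}\label{cor:bounds}
\begin{enumerate}
\item The model of Theorem \ref{thm:min} minimizes the prices of all VIX puts and maximizes the price of the VIX future. The latter is
\[
\max\E\big[\sqrt V\big]=\frac14\int_0^\infty\big(\bar v-C(K)\big)K^{-3/2}\,dK.
\]
\item For two dates this maximum equals Jensen's bound $\sqrt{\bar v}$ if and only if $\int(q-\bar v)^+d\mu\le\int q^+d\nu$ for all $q\in\Q$.
\item Let $\T=\{0,T\}$ and $\ell(x)=x^2$. Among all c\`adl\`ag martingales on $[0,T]$ with initial law $\mu$ and terminal law $\nu$, there is one whose predictable quadratic variation $\langle S\rangle_T$ is least in convex order, and for it $\langle S\rangle_T=v(S_0)$.
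\end{enumerate}
\end{cor}

\begin{proof}
For (i) use $\sqrt y=\frac14\int_0^\infty\min(y,K)K^{-3/2}dK$. For (ii) note that Jensen's bound is attained exactly when $V=\bar v$ in some model, and apply \eqref{eq:twopar}. For (iii), $\E[\langle S\rangle_T|\F_0]=V$, so $\langle S\rangle_T$ dominates $V$ and hence $v(S_0)$ in convex order. Equality holds for the martingale that stays at $S_0$ on $[0,T)$ and performs the optimal transition at time $T$.
\end{proof}

Part (iii) is the theorem of Root and Rost with the continuity of paths removed.

\begin{rem}
If $\T$ is finite, the optimal model can be interpolated by a continuous martingale. Write each $S_{t_i}$ as a function of $S_{t_0},\dots,S_{t_{i-1}}$ and of a Brownian increment over $[t_{i-1},t_i]$, and put $S_t=\E[S_T|\F_t]$ in the filtration generated by $S_0$ and the Brownian motion. Also, since $v$ depends on $S_0$ alone, optimal models for non-overlapping VIX windows can be concatenated.
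\end{rem}

\subsection{Root's solution as a free boundary}

In this subsection $\T=\{0,T\}$. Let $B$ be an $(\F_t)$-Brownian motion with $B_0\sim\mu$, where the filtration satisfies the usual conditions. Let $\operatorname{SEP}_{\mu,\nu}$ be the set of finite stopping times $\tau$ such that $B_\tau\sim\nu$ and $(B_{t\wedge\tau})_{t\ge0}$ is uniformly integrable. Each of them defines a model $(B_0,B_\tau)$ with
\[
V=\E[\ell(B_\tau)|\F_0]-\ell(B_0).
\]
Some $\tau\in\operatorname{SEP}_{\mu,\nu}$ has $V=v(B_0)$. To obtain one, embed the conditional law of $S_T$ given $S_0$ from Theorem \ref{thm:min} by the Az\'ema--Yor stopping time \cite{AY}, whose formula is measurable in the starting point.

As in \cite{Root,GOR}, a Root barrier is a set $\{(K,x):K\ge r(x)\}$ with $r:\R\to[0,\infty]$ lower semicontinuous.

\begin{thm}\label{thm:barrier}
For $\tau\in\operatorname{SEP}_{\mu,\nu}$ the following are equivalent:
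\begin{enumerate}
\item $V=v(B_0)$ almost surely, that is, $\tau$ solves \eqref{eq:vix} for all convex $\Phi$;
\item there is a lower semicontinuous $r:\R\to[0,\infty]$ such that, almost surely,
\begin{equation}\label{eq:barrier}
r(B_\tau)\le V\le r(B_t)\qquad\text{for all }t<\tau,
\end{equation}
where the first inequality is required also when $\tau=0$.
\end{enumerate}
One barrier serves for all optimal $\tau$. It is the contact set $\{(K,x):w(K,x)=0\}$, where $w(K,\cdot)=u_{\gamma_K}-u_{\sh_T(\gamma_K)}$ with $\gamma_K=\mu|_{\{v>K\}}$, and this function solves
\begin{equation}\label{eq:obsK}
\min\big(w,\ \nu-1_{\{v>K\}}\mu-\tfrac12\partial_{xx}w\big)=0.
\end{equation}
Moreover, there is a countable set $N$ such that, almost surely on $\{V\notin N\}$,
\begin{equation}\label{eq:hit}
\tau=\inf\{t\ge0:V\ge r(B_t)\}.
\end{equation}
\end{thm}

\begin{proof}
For $K\ge0$ let $\gamma_K=\Law(B_0;V>K)$ and $\theta_K=\Law(B_\tau;V>K)$. Since $\{V>K\}\in\F_0$, we have $\gamma_K\preceq\theta_K\le\nu$. Tanaka's formula gives
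\begin{equation}\label{eq:tanaka}
u_{\gamma_K}(x)-u_{\theta_K}(x)=\E[L^x_\tau;\,V>K],
\end{equation}
where $L$ is the local time of $B$.

We first show that \textbf{(i) implies (ii)}. By (S1), $\sh_T(\gamma_K)\preceq\theta_K$. By \eqref{eq:tight} these two measures give $\ell$ the same integral, so they are equal. Hence \eqref{eq:tanaka} is the function $w(K,x)$ of the statement, and \eqref{eq:obsK} is \eqref{eq:obs}. This function is continuous in $x$. By \eqref{eq:tanaka} it is nonincreasing and right-continuous in $K$. So $r(x)=\inf\{K\ge0:w(K,x)=0\}$ satisfies
\[
O_K:=\{r>K\}=\{w(K,\cdot)>0\},
\]
and $r$ is lower semicontinuous.

By \eqref{eq:obsK}, $\theta_K=\nu$ on $O_K$. This means $\PP(V\le K<r(B_\tau))=0$. Taking all rational $K\ge0$ gives $r(B_\tau)\le V$.

Next we apply Lemma \ref{lem:chords}(i) to $(B_0,B_\tau)$ on the event $\{V>K\}$. On the part of this event where $B_0\notin O_K$ it gives $B_\tau=B_0$ and hence $V=0$, so this part is null. On the rest, $B_\tau$ lies in the closure of the component $I$ of $O_K$ that contains $B_0$. A uniformly integrable martingale with terminal value in $\bar I$ is constant after it hits $\partial I$, and Brownian paths have no intervals of constancy. Thus $B_t\in O_K$ for all $t<\tau$, almost surely on $\{V>K\}$. Taking all rational $K\ge0$ gives $r(B_t)\ge V$ for $t<\tau$.

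We now show that \textbf{(ii) implies (i)}. Fix $K\ge0$ and let $O_K=\{r>K\}$. On $\{V>K\}$ the path stays in $O_K$ before $\tau$. By \eqref{eq:tanaka}, $\{u_{\theta_K}<u_{\gamma_K}\}\subset O_K$. On $\{V\le K\}$ we have $B_\tau\notin O_K$, so $\theta_K=\nu$ on $O_K$. Hence Lemma \ref{lem:chords}(ii) applies. For every $\epsilon>0$ it gives a hedge with
\[
\E[(V-K)^+]=\int\ell\,d(\theta_K-\gamma_K)-K\gamma_K(\R)\le\int(G-K)\,d\gamma_K-c+\epsilon\le C(K)+\epsilon,
\]
where the last step uses $\gamma_K\le\mu$ and \eqref{eq:formula}. Together with \eqref{eq:min} this shows that $V$ has the law of $v(B_0)$. Theorem \ref{thm:min}(ii) now gives (i).

Finally, let $\rho$ be the right side of \eqref{eq:hit}. Then $\rho\le\tau$, and $r(B_\rho)\le V$ by lower semicontinuity. On $\{\rho<\tau\}$ the range of $B$ over $[\rho,\tau)$ is almost surely a neighbourhood of $B_\rho$, and $r\ge V$ on this range. So $V=r(B_\rho)$ is the value of $r$ at a local minimum. The set $N$ of such values is countable, since each of them is the minimum of $r$ over an interval with rational endpoints.
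\end{proof}

In particular, if $v(B_0)$ has no atoms, the optimal embedding is unique and is the hitting time \eqref{eq:hit}. Theorem \ref{thm:barrier} can also be used to verify a guess. In both examples below $J=\R$ and $\ell(x)=x^2$.

\begin{example}
Let $\mu$ be symmetric and supported in $[-\sqrt2,\sqrt2]$. Let $\nu$ be the law of $\pm\sqrt{1+S_0^2/2}$ with an independent fair sign, and let $\tau$ be the first time at which $B_t^2\ge1+B_0^2/2$. Then $\tau\in\operatorname{SEP}_{\mu,\nu}$ and $V=1-B_0^2/2$, and \eqref{eq:barrier} holds with $r(x)=(2-x^2)^+$. Hence $v(x)=1-x^2/2$.
\end{example}

\begin{example}\label{ex:three}
Let $\nu$ be supported on $\{-1,0,1\}$. In any model
\[
V=1-S_0^2-\PP(S_T=0|\F_0)\in\big[\,|S_0|-S_0^2,\ 1-S_0^2\,\big].
\]
Every function of $S_0$ that lies in this range and has mean $\bar v$ is attained. The optimal $v(x)$ is the point of $[|x|-x^2,1-x^2]$ nearest to a constant $\kappa\ge0$, which is chosen to match the mean. Indeed, \eqref{eq:barrier} holds with $r(0)=\kappa$, $r=0$ outside $(-1,1)$, and $r=\infty$ elsewhere.
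\end{example}

\subsection{Continuous paths and local volatility}

When all marginals are prescribed, the model of Theorem \ref{thm:min} may jump. We show that this does not affect the bounds if the marginals come from a regular local volatility model.

\begin{assumption}\label{as:lv}
$\T=[0,T]$, $\mu$ has a second moment, and $\mu_t$ is the law of $X_t$, where
\[
dX_t=\sigma(t,X_t)\,dB_t,\qquad X_0\sim\mu.
\]
The function $\sigma$ is continuous, Lipschitz in space uniformly in time, and positive on $[0,T]\times J$. The process $X$ stays in $J$. Given $X_0=z$, the variable $X_t$ has a density $p(t,z,\cdot)$, and $p$ is positive and continuous on $(0,T]\times J\times J$.
\end{assumption}

Fix $(E,m,\xi)$ as in Section \ref{sec:super} and start $X$ at $\xi(Z)$, with $Z\sim m$ independent of $B$. For $A\subset E$ with $m(A)>0$, the measure $\Law(X_t;Z\in A)$ has the density
\[
p_A(t,x)=\int_Ap(t,\xi(z),x)\,m(dz).
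\]
This function is positive and lower semicontinuous, so it is bounded away from zero on compact subsets of $(0,T]\times J$. By Tanaka's formula and the occupation formula,
\begin{equation}\label{eq:dupire}
-\partial_tu_{\Law(X_t;Z\in A)}=\sigma^2p_A\qquad\text{in the sense of distributions.}
\end{equation}

Let $\V_c\subset\V$ be the set of functions $V$ that arise from models with continuous paths in which $(Z,S)$ has the same law as $(Z,X)$ on some interval $[0,\epsilon]$, $\epsilon>0$. The filtration is the one generated by $Z$ and $S$. In such a model $\F_{0+}$ and $\F_0$ agree up to null sets, so $V$ is unchanged if the filtration is made right-continuous. The set $\V_c$ is convex, since the class of these models is closed under finite mixtures of laws.

We use the superposition principle in the following form \cite[Theorem 2.5]{Trevisan}. Let $(\theta_t)$ be a weakly continuous curve of probability measures that solves $\partial_t\theta=\frac12\partial_{xx}(a\theta)$ for a Borel function $a\ge0$ with $\iint a\,d\theta_t\,dt<\infty$. Then the martingale problem for $\frac12a\,\partial_{xx}$ has a solution on the space of continuous paths with marginals $\theta_t$.

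\begin{thm}\label{thm:cont}
Let Assumption \ref{as:lv} hold.
\begin{enumerate}
\item $\V_c$ is dense in $\V$ for the norm of $L^1(m)$. Consequently, every joint law of $(S_0,V)$ from Theorem \ref{thm:joint} is a limit of joint laws from continuous models. If $\Phi$ is convex, continuous and of linear growth, the infimum of $\E[\Phi(V)]$ over continuous models is $\int\Phi(v)\,d\mu$.
\item Let $v_{\mathrm{loc}}(z)=\E[\ell(X_T)|X_0=z]-\ell(z)$. Unless $v_{\mathrm{loc}}$ is $\mu$-almost everywhere constant, it differs from $v$. In that case there is a continuous model with the same marginals as $X$ and a strictly larger VIX future.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} Reduction of (i) to finitely many sets. Suppose that $V\in\V$ is not in the closure of $\V_c$. Then some bounded $h$ satisfies $\int hV\,dm<\inf_{V'\in\V_c}\int hV'\,dm$. All these functions are nonnegative with integral $\bar v$. So we may approximate $h$ uniformly and add a constant to obtain
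\[
h=\sum_{j=1}^k\lambda_j1_{A_j},\qquad\lambda_j\ge0,\quad\emptyset=A_0\subset A_1\subset\dots\subset A_k=E.
\]
By \eqref{eq:comp} we reach a contradiction if we find $V'\in\V_c$ for which all the differences $\int_{A_j}V'dm-f(\gamma_{A_j})$ are arbitrarily small.

\textbf{Step 2.} A model that starts like $X$. Let $S=X$ on $[0,\epsilon]$. Continue with the model that Lemma \ref{lem:chain} provides for the dates $[\epsilon,T]$, the initial variable $(Z,X_\epsilon)$ and the sets $A_j\times J$. Fix $A=A_j$ and dates $\epsilon<t_1<\dots<t_n=T$. Let $\theta_i$ and $\theta_i'$ be the iterated shadows, through these dates, of
\[
\theta_0=\gamma_A\qquad\text{and}\qquad\theta_0'=\Law(X_\epsilon;Z\in A).
\]
In the model just built, $\E[V;Z\in A]$ is the supremum of $\int\ell\,d(\theta_n'-\gamma_A)$ over all choices of dates.

We have $u_{\theta_0}-u_{\theta_0'}\le\delta_\epsilon:=\E|X_\epsilon-X_0|$. By (S3), the map $u_\gamma\mapsto u_{\sh_t(\gamma)}$ is monotone and commutes with the addition of constants. Hence $u_{\theta_n}-u_{\theta_n'}\le\delta_\epsilon$. Moreover, (S2) gives $\mu-\gamma_A\preceq\mu_\epsilon-\theta'_0\preceq\nu-\theta_n'$, so
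\[
u_{\theta_n}-u_{\theta_n'}\le u_{\gamma_A}-u_{\theta_n'}\le u_\mu-u_\nu.
\]
By \eqref{eq:parts},
\[
\E[V;Z\in A]\le f(\gamma_A)+\frac12\int_J\min(\delta_\epsilon,u_\mu-u_\nu)\,d\ell''.
\]
The last term tends to $0$ with $\epsilon$ by dominated convergence, since $\frac12\int(u_\mu-u_\nu)\,d\ell''=\bar v$.

\textbf{Step 3.} Continuous paths. Mix the law of this model with the law of $(Z,X)$, giving the latter a small weight $\delta>0$. This changes $\E[V;Z\in A_j]$ by at most $\delta\bar v$. Let $P=A_j\setminus A_{j-1}$ have positive measure, and put $\theta_t=\Law(S_t;Z\in P)$ in the mixed model, for $t\in[\epsilon,T]$.

The measure $\theta_t(dx)\,dt$ has a density $\varrho$ with $\delta p_P\le\varrho\le p_E$. Both $\theta_t$ and $\mu_t-\theta_t$ increase in convex order. Therefore $t\mapsto\theta_t$ is weakly continuous, and by \eqref{eq:dupire} the distribution $-\partial_tu_{\theta_t}$ is a function $\alpha$ with $0\le\alpha\le\sigma^2p_E$. Put $a=\alpha/\varrho$ on $J$ and $a=0$ elsewhere. Since $\partial_{xx}u_{\theta_t}=-2\theta_t$,
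\[
\partial_t\theta=\tfrac12\partial_{xx}(a\theta),\qquad\iint a\,d\theta_t\,dt\le\E\int_0^T\sigma^2(t,X_t)\,dt<\infty.
\]
The superposition principle yields a continuous local martingale on $[\epsilon,T]$ with marginals $\theta_t/m(P)$. Its quadratic variation is integrable, so it is a martingale.

Now follow $X$ up to time $\epsilon$ and then, on $\{Z\in P\}$, follow this martingale conditioned to start at $X_\epsilon$. Do this for each $P$. The result is a continuous model in which every $\Law(S_t;Z\in A_j)$, $t\ge\epsilon$, is the same as in the mixed model. Letting $\epsilon,\delta\to0$ proves the density. The two consequences follow by taking for $m$ the law of $(S_0,V)$, respectively $\mu$.

\textbf{Step 4.} Proof of (ii). Take $E=J$, and choose $K\ge0$ such that $A=\{v_{\mathrm{loc}}>K\}$ satisfies $0<\mu(A)<1$. Let $\theta_t=\Law(X_t;X_0\in A)$. Choose a nonzero $\psi\in C_c^\infty(J)$ with $\psi\ge0$, and define
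\[
\tilde\theta_t(dx)=\theta_t(dx)-\delta\,(t-T/2)^+\psi''(x)\,dx,\qquad\text{so that}\quad u_{\tilde\theta_t}=u_{\theta_t}+2\delta\,(t-T/2)^+\psi.
\]
The functions $p_A$, $p_{A^c}$ and $\sigma$ are bounded away from zero on $[T/2,T]\times\operatorname{supp}\psi$. For small $\delta>0$ we therefore have $0\le\tilde\theta_t\le\mu_t$, and by \eqref{eq:dupire} the family $\tilde\theta_t$ increases in convex order. By \eqref{eq:compflow},
\[
f(\mu|_A)\le\int_Av_{\mathrm{loc}}\,d\mu-\frac{\delta T}2\int\psi\,d\ell''<\int_Av_{\mathrm{loc}}\,d\mu.
\]
So $v_{\mathrm{loc}}$ violates \eqref{eq:tight} and differs from $v$. Theorem \ref{thm:min}(ii) gives $\int\sqrt{v_{\mathrm{loc}}}\,d\mu<\int\sqrt v\,d\mu$, and (i) provides the continuous model.
\end{proof}

\subsection{No reversed solution}

For realized variance, Rost's reversed barrier maximizes $\E[\Phi(\tau)]$ for all convex $\Phi$; see \cite{BCH,GOR}. This half of the theory does not carry over.

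\begin{prop}\label{prop:norost}
Let $\T=\{0,T\}$, $J=\R$, $\ell(x)=x^2$, and
\[
\mu=\tfrac12\delta_0+\tfrac12\delta_{1/2},\qquad\nu=\tfrac14\delta_{-1}+\tfrac14\delta_0+\tfrac12\delta_1.
\]
Then no model maximizes $\E[\Phi(V)]$ for all convex $\Phi$.
\end{prop}

\begin{proof}
By Example \ref{ex:three}, $0\le V\le1$ in every model, and the values $0$ and $1$ can occur only on $\{S_0=0\}$. Hence $\PP(V=0)+\PP(V=1)\le\frac12$.

In a first model, half of the mass at $0$ stays there, as decided by an event of $\F_0$, and all other mass moves to $\pm1$. This gives $\PP(V=0)=\frac14$. In a second model, the mass at $0$ moves to $\pm1$ and the mass at $\frac12$ moves to $\{0,1\}$. This gives $\PP(V=1)=\frac12$. Both models have terminal law $\nu$. The functions $(1-ny)^+$ and $(1-n(1-y))^+$ are convex. Letting $n\to\infty$, a common maximizer would satisfy $\PP(V=0)\ge\frac14$ and $\PP(V=1)\ge\frac12$, which is impossible.
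\end{proof}

\section{Numerics: finitely many strikes}\label{sec:num}

Let $\T=\{0,T\}$ and let $\nu$ be supported on points $y_1<\dots<y_n$, as happens when call prices are interpolated linearly between finitely many strikes. For $i<j$ let $q_{ij}\in\Q$ be the function that vanishes at $y_i$ and $y_j$. The supremum in \eqref{eq:formula2} then becomes a longest path problem.

\begin{prop}
For $K\ge0$ define $H_1=0$ and
\[
H_j=\max_{i<j}\Big(H_i+\int(q_{ij}-K)^+d\mu-\int q_{ij}^+\,d\nu\Big),\qquad j=2,\dots,n.
\]
Then $C(K)=H_n$. If $G=\sum q_{ij}^+$ is the sum over the steps of a maximizing path from $1$ to $n$, then $\{G>K\}$ and $\{v>K\}$ agree $\mu$-almost everywhere outside $\{v=K\}$.
\end{prop}

\begin{proof}
The functions $q_{ij}$ along an increasing path are disjoint, so $H_n\le C(K)$ by \eqref{eq:formula2}. Conversely, let $\gamma=\mu|_{\{v>K\}}$ and $w=u_\gamma-u_{\sh_T(\gamma)}$. The function $w$ is nonnegative, vanishes outside $(y_1,y_n)$, and is concave on each $[y_i,y_{i+1}]$. So the components of $\{w>0\}$ are intervals $(y_i,y_j)$. By the last sentence of Lemma \ref{lem:chords} and by \eqref{eq:tight}, the corresponding $q_{ij}$ attain the supremum in \eqref{eq:formula2}. We complete them to a path by steps from $i$ to $i+1$. These steps contribute nonnegative terms, because $\int q_{i,i+1}^+d\nu=0$. Hence $H_n\ge C(K)$. The last claim is Theorem \ref{thm:min}(iv) with $\epsilon=0$.
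\end{proof}

For each $K$, the recursion evaluates $n(n-1)/2$ pairs of integrals. It returns the exact bound, an optimal hedge and a level set of $v$.

\section{A compactness result and a lemma about chords}\label{sec:lemmas}

\subsection{Compactness of the attainable set}

\begin{lem}\label{lem:compact}
The sets $\V_D$ and $\V$ of Section \ref{sec:super} are convex and weakly compact in $L^1(m)$, and $\V=\bigcap_D\V_D$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of laws on $E\times J^\T$, with the product $\sigma$-field, under which the coordinates satisfy $Z\sim m$, $S_0=\xi(Z)$ and $S_t\sim\mu_t$ for all $t\in\T$. Give $\mathcal P$ the topology of weak convergence of the laws of $(Z,(S_t)_{t\in D})$ for all grids $D$. For each grid these laws form a compact set, by Prokhorov's theorem and the continuity of $\xi$. So $\mathcal P$ is compact by the theorems of Tychonoff and Kolmogorov.

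Let $\mathcal P_D\subset\mathcal P$ consist of the laws under which $(S_t)_{t\in D}$ is a martingale in the filtration generated by $Z$ and $(S_t)_{t\in D}$. This set is convex and decreases as $D$ grows. It is closed, because the martingale property can be tested with bounded continuous functions and the fixed marginals give uniform integrability. By a monotone class argument, $\bigcap_D\mathcal P_D$ is the set of laws under which $(S_t)_{t\in\T}$ is a martingale in the filtration generated by $Z$ and $S$.

The map $P\mapsto V_P=\E_P[\ell(S_T)|Z]-\ell(\xi(Z))$ from $\mathcal P$ to $L^1(m)$ is affine. For bounded continuous $h$, the map $P\mapsto\int hV_P\,dm$ is continuous by uniform integrability. For bounded Borel $h$, choose continuous $h_k\to h$ in $L^1(m)$ with $|h_k|\le\|h\|_\infty$. Then, for every $M>0$ and uniformly in $P$,
\[
\E_P\big[|h_k-h|(Z)\,|\ell(S_T)|\big]\le M\|h_k-h\|_{L^1(m)}+2\|h\|_\infty\int_{\{|\ell|>M\}}|\ell|\,d\nu,
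\]
and the same bound holds for $\ell(S_0)$ with $\mu$ in place of $\nu$. Hence $P\mapsto V_P$ is continuous for the weak topology of $L^1(m)$.

The image of $\mathcal P_D$ is $\V_D$, since a model on $D$ extends to an element of $\mathcal P_D$ by adding independent coordinates. The image of $\bigcap_D\mathcal P_D$ is $\V$. For a decreasing directed family of compact sets, the continuous image of the intersection is the intersection of the images.
\end{proof}

\subsection{A lemma about chords}

Part (i) below is the known decomposition of a martingale coupling into irreducible components \cite{BJ16}. We include the short proof.

\begin{lem}\label{lem:chords}
Let $\gamma\preceq\theta$ be finite measures on $J$ and let $O=\{u_\theta<u_\gamma\}$, which is an open subset of $J$.
\begin{enumerate}
\item Let $(X,Y)$ be a martingale coupling of $\gamma$ and $\theta$. Almost surely, $Y=X$ if $X\notin O$, and $Y\in\bar I$ if $X$ lies in the component $I$ of $O$.
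\item Let $\eta\ge\theta$ be a finite measure on $J$ with a first moment such that $\eta=\theta$ on $O$. Let $\varphi:J\to\R$ be convex and $\eta$-integrable, and let $\epsilon>0$. Then there are affine functions $a_1,\dots,a_k$ for which the intervals $\{a_j>\varphi\}$ are disjoint and
\[
g:=\sum_j(a_j-\varphi)^+=\max(\varphi,a_1,\dots,a_k)-\varphi
\]
satisfies
\[
\int\varphi\,d(\theta-\gamma)\le\int g\,d\gamma-\int g\,d\eta+\epsilon.
\]
\end{enumerate}
If $O$ has finitely many components and their endpoints lie in $J$, then \textup{(ii)} holds with $\epsilon=0$, the $a_j$ being the chords of $\varphi$ over the components.
\end{lem}

\begin{proof}
We write $\E$ for the integral under the coupling, although its total mass need not be one.

For $x\notin O$ we have $\E|Y-x|=\E|X-x|$, so the conditional Jensen inequality is an equality. Thus, almost surely, $X\ge x$ implies $Y\ge x$, and $X\le x$ implies $Y\le x$. Apply this to a countable dense subset of $\R\setminus O$ that contains the finite endpoints of the components of $O$. Every other point of $\R\setminus O$ is a limit of this subset from both sides. This proves (i).

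By (i),
\[
\int\varphi\,d(\theta-\gamma)=\sum_I\E[\varphi(Y)-\varphi(X);X\in I],
\]
where the sum runs over the components of $O$ and has nonnegative terms. Keep finitely many components that give the sum up to $\epsilon/2$. Fix one of them, $I=(\alpha,\beta)$. Let $a$ be affine with $\{a>\varphi\}\subset I$, and put $q=a-\varphi$. By the martingale property,
\begin{align*}
\E[\varphi(Y)-\varphi(X);X\in I]&=\E[q(X)-q(Y);X\in I]\\
&\le\int q^+d\gamma-\int q^+d\eta+\E[(\varphi-a)^+(Y);X\in I].
\end{align*}
Here we used that $q^+$ vanishes outside $I$, that $Y\in I$ forces $X\in I$ by (i), and that $\theta=\eta$ on $I$.

It remains to make the last term small, recalling that $Y\in\bar I\cap J$ when $X\in I$.
\begin{itemize}
\item If $\alpha,\beta\in J$, let $a$ be the chord of $\varphi$ over $[\alpha,\beta]$. The term then vanishes.
\item If $\alpha\in J$ and $\beta=\sup J$, let $a(x)=\varphi(\alpha)+n(x-\alpha)$ with $n\ge\varphi'(\alpha+)$. Then $\{a>\varphi\}\subset I$, and $(\varphi-a)^+$ decreases to $0$ on $[\alpha,\beta)$ as $n\to\infty$. The case $\alpha=\inf J$, $\beta\in J$ is symmetric.
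\item If $I=J$, let $a$ be the constant $n$. Again $(\varphi-a)^+$ decreases to $0$.
\end{itemize}
In the last two cases the term tends to $0$ by dominated convergence. Summing over the components that we kept proves (ii) and the final claim.
\end{proof}

\end{document}
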